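\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\ccP}{\mathscr P}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$r$-cross $t$-intersecting families in the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Families $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ are $r$-cross $t$-intersecting if any $r$ sets, one from each family, share at least $t$ elements. Gupta, Mogge, Piga, and Sch\"ulke found the maximum of $\sum_j|\cF_j|$ for non-empty $k$-uniform families of this kind when $n\ge 3k-t$. We determine this maximum for every $n$ when $k$ is large in terms of $r$ and $t$, and for every $k$ when $n\ge(12k-5t+5)/7$. We also prove their theorem on measures and mixed uniformities $k_1\ge\dots\ge k_r$ under the sharp condition $n\ge k_1+k_2-t+1$.
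\end{abstract}
\maketitle

\section{Introduction}

The Erd\H os--Ko--Rado theorem~\cite{EKR} says that for $n\ge2k$ an intersecting family of $k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members. Hilton and Milner~\cite{HM} proved a counterpart for the sum of the sizes of two non-empty families. We study its extension to several families. Call $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ \emph{$r$-cross $t$-intersecting} if $|F_1\cap\dots\cap F_r|\ge t$ whenever $F_i\in\cF_i$ for all $i$. Throughout, $r\ge2$ and $t\ge1$.

A \emph{measure} is a function $\mu\colon\{0,\dots,n\}\to\mathbb R_{\ge0}$, and $\mu(\cF)=\sum_{F\in\cF}\mu(|F|)$. We write $\cF^k$ and $\cF^{\le k}$ for the members of $\cF$ of size $k$ and of size at most $k$, and set
\[
\cA(n,a,t)=\{F\subseteq[n]\colon|F\cap[a]|\ge t\},\qquad \cB(n,a)=\{F\subseteq[n]\colon[a]\subseteq F\}.
\]
The following is the main theorem of Gupta, Mogge, Piga, and Sch\"ulke~\cite{GMPS}.

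\begin{theorem}\label{thm:GMPS}
Let $n\ge k_1\ge\dots\ge k_r$, let $\mu_1,\dots,\mu_r$ be measures, and let $\cF_i\subseteq[n]^{(\le k_i)}$ be non-empty $r$-cross $t$-intersecting families. If $n\ge2k_1+k_{r-1}-t$, then
\begin{equation}\label{eq:GMPS}
\sum_{j\in[r]}\mu_j(\cF_j)\le\max\Big\{\mu_\ell(\cA(n,a,t)^{\le k_\ell})+\sum_{j\ne\ell}\mu_j(\cB(n,a)^{\le k_j})\Big\},
\end{equation}
where $\ell\in[r]$ and $t\le a\le\min_{i\ne\ell}k_i$.
\end{theorem}

For $k$-uniform families this requires $n\ge3k-t$, while the problem is non-trivial as soon as $r(n-k)>n-t$. Smaller values of $n$ have been treated in special cases. For two families see~\cite{WZ,FK,LLSY}, and for $t=1$ and $n\ge2k$ see Shi, Frankl, and Qian~\cite{SFQ}. Li and Zhang~\cite{LZ} solved the related problem for pairwise cross $t$-intersecting families with $n>2k-t$. For $t=1$ and $n<2k$, Frankl~\cite{Fcircle} and Cambie, Kim, Liu, and Tran~\cite{CKLT} gave conditions under which $r$ equal stars are optimal. Recently Kupavskii and Shubin~\cite{KS} determined the largest single $r$-wise $t$-intersecting family for $n\ge2k-t+3-r$.

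Our first result gives the natural range for Theorem~\ref{thm:GMPS}.

\begin{theorem}\label{thm:pairs}
Theorem~\ref{thm:GMPS} holds whenever $n\ge k_1+k_2-t+1$.
\end{theorem}

This condition cannot be weakened in general. If $r=2$, $k_2>t$, and $n=k_1+k_2-t$, then $[n]^{(k_1)}$ and $[n]^{(k_2)}$ violate~\eqref{eq:GMPS}.

For smaller $n$ further constructions are needed. If $s_1,\dots,s_r\ge0$ are integers with sum $a-t$, then the families $\cA(n,a,a-s_j)$, $j\in[r]$, are $r$-cross $t$-intersecting. We call them the \emph{Frankl tuple} $(a;s_1,\dots,s_r)$. The tuples in~\eqref{eq:GMPS} are those with at most one non-zero $s_j$.

\begin{theorem}\label{thm:triples}
Let $r\ge3$, $k\le n$, and $n\ge(12k-5t+5)/7$. If $\mu_1,\dots,\mu_r$ are measures and $\cF_i\subseteq[n]^{(\le k)}$ are non-empty $r$-cross $t$-intersecting families, then
\[
\sum_{j\in[r]}\mu_j(\cF_j)\le\max\sum_{j\in[r]}\mu_j(\cA(n,a,a-s_j)^{\le k}),
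\]
where the maximum is over all Frankl tuples with $a\in[t,k]$ and at most two non-zero $s_j$.
\end{theorem}

Our main result covers every $n$.

\begin{theorem}\label{thm:main}
For all $r$ and $t$ there is a $k_0$ such that the following holds for $k\ge k_0$ and every $n$ with $r(n-k)>n-t$. If $\cF_1,\dots,\cF_r\subseteq[n]^{(k)}$ are non-empty and $r$-cross $t$-intersecting, then
\[
\sum_{j\in[r]}|\cF_j|\le\max\sum_{j\in[r]}\sum_{i=0}^{s_j}\binom ai\binom{n-a}{n-k-i},
\]
where the maximum is over $a\in[t,k]$ and integers $s_j\ge0$ with $s_1+\dots+s_r=a-t$.
\end{theorem}

The bounds in all three theorems are attained by Frankl tuples. If $r(n-k)\le n-t$, then every $\cF_j$ can be $[n]^{(k)}$. Thus, for given $r$ and $t$, the uniform problem is now solved for all but finitely many pairs $(n,k)$.

In the concluding section of~\cite{CKLT} it is asked, for $t=1$, whether the maximum is always attained by stars or by one set together with $r-2$ complete families and one further family. The answer is negative. For $r=3$, $n=20$, and $k=13$ these constructions have sizes $151164$ and $141313$, while the Frankl tuple $(13;6,6,0)$ has size $151609$. Theorem~\ref{thm:main} gives the correct maximum for large $k$.

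\subsection{Idea of the proof}
As in~\cite{GMPS} and in the generating set method of Ahlswede and Khachatrian~\cite{AK}, we prove Theorems~\ref{thm:pairs} and~\ref{thm:triples} by removing the last point on which the families depend. We decide which sets to keep by random thresholds on their sizes, as in Lov\'asz's rounding of fractional covers~\cite{Lovasz}. For two families the thresholds move in opposite directions. A closely related random projection was used by Kupavskii and Shubin~\cite{KS} for a single family.

For Theorem~\ref{thm:main} we first find the approximate structure of an optimal tuple and then show that this structure is locally optimal, a scheme familiar from the junta method~\cite{KL}. Either all families are close to a star, or some families are tiny and force the others to intersect inside a fixed $k$-set. In the second case the main new tool is a coupling (Lemma~\ref{lem:coupling}), which gives each family a random threshold so that the thresholds always satisfy the constraint of a Frankl tuple. Convexity and an argument in the spirit of Friedgut, Kalai, and Naor~\cite{FKN,FilmusFKN} then determine the thresholds.

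\section{Notation and preliminaries}

We write $X^{(j)}$ and $X^{(\le j)}$ for the subsets of $X$ of size $j$ and at most $j$, and $x_+=\max\{x,0\}$. We mostly work with complements. Non-empty families $\cD_1,\dots,\cD_R\subseteq\ccP(X)$ are \emph{admissible on $X$} if $|D_1\cup\dots\cup D_R|\le|X|-t$ for all $D_i\in\cD_i$. Any subcollection is then admissible too.

Let $\alpha_i(j)$ be the density of $\cD_i$ in $X^{(j)}$, and let $\beta_i(j)=1-\alpha_i(j)$. If the families are admissible and closed under subsets, then each $\alpha_i$ is non-increasing and
\begin{equation}\label{eq:cover}
\sum_i\beta_i(u_i)\ge1\qquad\text{whenever}\qquad\sum_iu_i\ge|X|-t+1 .
\end{equation}
To see this, lower the $u_i$ until equality holds on the right and take random disjoint sets of these sizes (compare~\cite{Fcircle}).

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Shifting preserves the intersection property and the number of sets of each size (see~\cite{Fshift} or~\cite[Fact~2.1]{GMPS}). So we may assume that $\cF_1,\dots,\cF_r$ are shifted.

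Write $D\preceq E$ if $|D\cap[\ell]|\le|E\cap[\ell]|$ for all $\ell$. An \emph{ideal} on $X\subseteq\mathbb N$ is a subfamily of $\ccP(X)$ that is closed downwards under $\preceq$. In particular it is closed under subsets.

\begin{fact}\label{fact:ideal}
If $\cF\subseteq[n]^{(\le k)}$ is non-empty and shifted, then the sets that are disjoint from some member of $\cF$ form an ideal on $[n]$ containing $[k+1,n]$.
\end{fact}
\begin{proof}
Let $D\preceq G=[n]\setminus F$ with $F\in\cF$. Add to $D$ the largest missing elements until it has size $|G|$. The resulting set $D'$ still satisfies $D'\preceq G$, so $[n]\setminus D'$ arises from $F$ by shifts and lies in $\cF$. Finally, $[k+1,n]\preceq G$.
\end{proof}

A non-empty ideal $\cD$ on $[a]$ is \emph{active} if $\{a\}\in\cD$. Otherwise $\cD=\{\varnothing\}$. We define ideals $\cD^1\subseteq\cD^0$ on $[a-1]$ by
\[
\cD^0=\{D\subseteq[a-1]\colon D\in\cD\},\qquad\cD^1=\{D\subseteq[a-1]\colon D\cup\{a\}\in\cD\}.
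\]
The next lemma is due to Frankl~\cite{Fshift}.

\begin{lemma}\label{lem:walk}
If $\cD_1,\dots,\cD_R$ are admissible ideals on $[N]$ and $D_i\in\cD_i$, then $\sum_i|D_i\cap[\ell]|\le\ell-t$ for some $\ell\in[N]$.
\end{lemma}
\begin{proof}
Otherwise list the elements of the $D_i$ with multiplicity as $x_1\le x_2\le\cdots$. Then $x_j\le j+t-1$ for $j\le N-t+1$. Replace each such $x_j$ by $j+t-1$ in its own set and delete the remaining elements. The new sets lie in the ideals and cover $[t,N]$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\cD_1,\cD_2$ be admissible ideals on $[a]$ and $\nu_1,\nu_2$ measures. There are $s_1,s_2\ge0$ with $s_1+s_2=a-t$ and $\nu_1(\cD_1)+\nu_2(\cD_2)\le\nu_1([a]^{(\le s_1)})+\nu_2([a]^{(\le s_2)})$.
\end{lemma}
\begin{proof}
For $\theta$ uniform in $(0,1)$ let $s_1=\max\{j\colon\alpha_1(j)>\theta\}$ and $s_2=\max\{j\colon\alpha_2(j)>1-\theta\}$. Then $\PP(s_i\ge j)=\alpha_i(j)$, and $s_1+s_2\le a-t$ by~\eqref{eq:cover}. Take an outcome that is at least average and increase $s_1$ if necessary.
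\end{proof}

\section{Proof of Theorems~\ref{thm:pairs} and~\ref{thm:triples}}

Put $m_i=n-k_i$. A \emph{state on $[a]$} is a tuple of admissible ideals $\cD_1,\dots,\cD_r$ on $[a]$ with $[k_i+1,a]\in\cD_i$ for all $i$. Its \emph{weight} is
\[
\sum_i\mu_i\big(\{F\in[n]^{(\le k_i)}\colon[a]\setminus F\in\cD_i\}\big).
\]
If $\cD_i$ is not active, then $a\le k_i$. If it is active, then $a>t$.

\begin{lemma}\label{lem:update}
Consider a state on $[a]$ with $a>t$, and put $N=n-a+1$. Suppose that there are random variables $z_1,\dots,z_r\ge0$, with no atoms other than $0$, such that $z_i=0$ for inactive $\cD_i$, $\sum_iz_i\ge a-t$, and
\[
\PP(z_i>s)\le(m_i-s)_+/N\qquad\text{for all $i$ and all $s\ge0$.}
\]
Then some state on $[a-1]$ has at least the same weight.
\end{lemma}
\begin{proof}
Let $\cH_i=\cD_i^1\cup\{D\in\cD_i^0\colon|D|\ge z_i\}$. If $E\preceq D\in\cD_i^0$ and $|E|<|D|$, then $E\cup\{a\}\preceq D$, so $E\in\cD_i^1$. Hence $\cH_i$ is an ideal. It contains $[k_i+1,a-1]$: this set lies in $\cD_i^1$ if $\cD_i$ is active, and otherwise it is empty and $z_i=0$.

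Suppose that sets $D_i\in\cH_i$ have a union of size at least $a-t$. Then the size is exactly $a-t$, and no $D_i$ lies in $\cD_i^1$, since we could add $a$ to it. The $D_i$ are also pairwise disjoint, since deleting a repeated element would put one of them into $\cD_i^1$. So $a-t=\sum|D_i|\ge\sum z_i\ge a-t$. Thus some $z_i$ is a positive integer, which has probability zero. Hence $(\cH_i)$ is almost surely a state.

Only sets $F$ with $D=[a-1]\setminus F\in\cD_i^0\setminus\cD_i^1$ can change their contribution. Fix such a $D$ and a size $k'\le k_i$. Among the corresponding sets $F$, those avoiding $a$ form a proportion $(n-k'-|D|)/N\ge\PP(z_i>|D|)$, and they were not counted before. Now all these sets are counted with probability $1-\PP(z_i>|D|)$. So the expected weight does not decrease.
\end{proof}

By Fact~\ref{fact:ideal} there is a state on $[n]$ of weight at least $\sum\mu_i(\cF_i)$. Among all states of at least this weight choose one with $a$ minimal, and let $N=n-a+1$. Let $\theta$ be uniform in $(0,1)$. All $z_i$ not specified below are zero.

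\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
If two ideals $\cD_i,\cD_j$ are active, take $z_i=(m_i-\theta N)_+$ and $z_j=(m_j-(1-\theta)N)_+$. Then $z_i+z_j\ge m_i+m_j-N\ge a-t$, and Lemma~\ref{lem:update} contradicts the choice of $a$. So for some $\ell$ we have $\cD_j=\{\varnothing\}$ and $a\le k_j$ for all $j\ne\ell$. Since $\cD_\ell\subseteq[a]^{(\le a-t)}$, this gives~\eqref{eq:GMPS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Let $m=n-k$ and $e=a-t$. The hypothesis says that $N+e\le12m/5$. Suppose that three ideals are active, say $\cD_1,\cD_2,\cD_3$.

If $N\le6m/5$, let $\theta_1,\theta_2,\theta_3$ be the fractional parts of $\theta$, $\theta+1/2$, and $-2\theta$. They are uniform and almost surely sum to $3/2$. For $z_i=(m-\theta_iN)_+$ we get $z_1+z_2+z_3\ge3m-3N/2\ge12m/5-N\ge e$.

Otherwise $e\le6m/5$. Choose a random ordered pair of distinct $i,j\in[3]$, let $z_i$ be uniform in $[e/2,m]$, and put $z_j=(e-z_i)_+$. Each of $z_1,z_2,z_3$ is at most $m$ and has density at most $1/(3m-3e/2)\le1/N$ on $(0,m]$.

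In both cases Lemma~\ref{lem:update} contradicts the choice of $a$. So at most two ideals are active, and $a\le k$ because $r\ge3$. Lemma~\ref{lem:two} completes the proof.
\end{proof}

\section{Tools for Theorem~\ref{thm:main}}

From now on asymptotic statements refer to sequences of instances, and we pass to subsequences freely. The letters $c,C$ denote positive constants, and w.h.p.\ means with probability tending to $1$. We use the central limit theorem for the hypergeometric distribution. We also use Hoeffding's bound~\cite{Hoeffding}: the intersection of a random set of given size with a fixed $\ell$-set deviates from its mean size by $y$ or more with probability at most $2e^{-2y^2/\ell}$.

\subsection{Random disjoint sets}
The functions on $[N]^{(v)}$, with the uniform probability measure, decompose orthogonally as $V_0\oplus V_1\oplus\cdots$. Here $V_d$ is spanned by the products $\prod_{i\le d}(1_{a_i\in B}-1_{b_i\in B})$ with distinct $a_i,b_i$ (see~\cite{FilmusBasis}). Let $H_\tau$ multiply $V_d$ by $e^{-\tau d(N+1-d)/N}$. The theorem of Lee and Yau~\cite{LY} (see~\cite[Section~6]{FilmusBasis}) implies that for all $\eps,\tau>0$ there is a $\kappa\in(1,2)$ with $\|H_\tau f\|_2\le\|f\|_\kappa$ whenever $\eps\le v/N\le1-\eps$.

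Let $A,B\subseteq[N]$ be random disjoint sets of sizes $u,v$, and put $Tf(A)=\EE[f(B)\mid A]$. The operator $T$ sends each product above to $(-1)^d(v)_d/(N-u)_d$ times the same product, where $(v)_d$ is the falling factorial. So $T$ preserves the decomposition, and
\begin{equation}\label{eq:lambda}
\|Tf\|_2\le\lambda^d\|f\|_2\quad\text{for }f\in V_d,\qquad\text{where }\lambda^2=\frac{uv}{(N-u)(N-v)}.
\end{equation}
If $u,v,N-u-v\ge\eps N$, then $\lambda\le1-\eps$. Comparing $T$ with $H_\eps$ gives $\kappa=\kappa(\eps)<2$ with
\begin{equation}\label{eq:hyper}
\|Tf\|_2\le\|f\|_\kappa .
\end{equation}

\begin{lemma}\label{lem:expand}
Let $R\ge3$, $u_1,\dots,u_R\ge\eps N$, and $\sum u_i\le N$. Suppose that there are no pairwise disjoint sets $D_i\in\cD_i\subseteq\ccP([N])$ with $|D_i|=u_i$. Then $\alpha_1(u_1)\le R^2\big(\sum_{i\ge2}\beta_i(u_i)\big)^{1+\gamma}$, where $\gamma=\gamma(\eps)>0$.
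\end{lemma}
\begin{proof}
Let $f_i$ be the indicator of $[N]^{(u_i)}\setminus\cD_i$. For each $A\in\cD_1$ of size $u_1$ there is an $i\ge2$ with $Tf_i(A)\ge1/R$. By~\eqref{eq:hyper}, $\alpha_1(u_1)\le R^2\sum_{i\ge2}\beta_i(u_i)^{2/\kappa}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $R\ge3$, and let $P_1,\dots,P_R\subseteq[N]$ be random disjoint sets of given sizes $(1/R+o(1))N$. Let $h_i$ be an integer-valued function of $P_i$ and of its own independent source of randomness. Suppose that $\EE h_i^2=O(1)$ and that w.h.p.\ $\sum h_i$ equals a constant $b$. Then there are bounded integers $b_i$ and $c_x$, with boundedly many $c_x\ne0$, such that w.h.p.
\[
h_i=b_i+\sum_{x\in P_i}c_x\qquad\text{for all }i.
\]
If moreover w.h.p.\ all $h_i\in\{0,1\}$, then w.h.p.\ either all $h_i$ are constant, or $h_i=1_{z\in P_i}$ for all $i$, or $h_i=1_{z\notin P_i}$ for all $i$, for some fixed point $z$.
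\end{lemma}
\begin{proof}
H\"older's inequality gives $\|\sum h_i-b\|_\kappa\to0$. Let $f_j=\EE[h_j\mid P_j]$ and $F_i=b-\sum_{j\ne i}Tf_j$, where $T$ refers to the pair $(P_i,P_j)$. Conditioning on $P_i$ and its source of randomness gives $\|h_i-F_i(P_i)\|_\kappa\to0$, and hence $\|f_i-F_i\|_\kappa\to0$. By~\eqref{eq:hyper} we get $\|F_i-b+\sum_{j\ne i}TF_j\|_2\to0$. Project onto $V_2\oplus V_3\oplus\cdots$ and use~\eqref{eq:lambda}. Since $(R-1)\lambda^2\to1/(R-1)<1$, the projections of all $F_i$ tend to $0$.

So $h_i$ differs by $o(1)$ in probability from a constant plus $\sum_{x\in P_i}c_{i,x}$, where $\sum_xc_{i,x}=0$ and $\sum_xc_{i,x}^2=O(1)$. Let $P'$ contain each point independently with probability $\theta=|P_i|/N$. Following H\'ajek~\cite{Hajek}, couple $P'$ with $P_i$ so that one contains the other. Their difference is a uniformly random set of expected size $O(\sqrt N)$, so replacing $P_i$ by $P'$ changes the sum by $o(1)$ in $L^2$. As $h_i$ is an integer,
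\[
\Big|\EE\exp\Big(2\pi\mathrm i\sum_{x\in P'}c_{i,x}\Big)\Big|^2=\prod_x\big(1-4\theta(1-\theta)\sin^2(\pi c_{i,x})\big)\to1 .
\]
Thus $\sum_x\operatorname{dist}(c_{i,x},\mathbb Z)^2\to0$. Rounding the $c_{i,x}$ changes the sum by a constant plus a term of variance $o(1)$. This gives the required form with coefficients $c_{i,x}$.

Every distribution of the boundedly many relevant points among the $P_i$ has probability bounded away from $0$. Since $\sum h_i=b$, the coefficient $c_{i,x}$ does not depend on $i$. If only the values $0$ and $1$ occur, then at most one $c_x$ is non-zero, and it is $\pm1$.
\end{proof}

\begin{cor}\label{cor:tight}
Let $R\ge3$ and let $\cD_1,\dots,\cD_R$ be admissible on $[N]$. Suppose that $u_i=(1/R+o(1))N$, $\sum u_i=N-t+1$, $\sum\beta_i(u_i)\to1$, and no $\beta_i(u_i)$ tends to $1$. Then $t=1$, and for some $z$ each $\cD_i$ differs on level $u_i$ by density $o(1)$ from the family of sets avoiding $z$.
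\end{cor}
\begin{proof}
For random disjoint $P_i$ of sizes $u_i$, the indicators $h_i=1_{P_i\notin\cD_i}$ always sum to at least $1$, so w.h.p.\ they sum to $1$. Lemma~\ref{lem:rigid} gives $h_i=1_{z\in P_i}$ w.h.p. If $t\ge2$, then random disjoint sets of sizes $u_i$ avoiding $z$ exist and w.h.p.\ lie in the $\cD_i$, a contradiction.
\end{proof}

\subsection{Changing the size of a random set}

\begin{lemma}\label{lem:coupling}
Fix $R,L,\eps$, let $N$ be large, and let $|d|\le L\sqrt N$. There is a random procedure which, given $P\subseteq[N]$ of size $u\in[\eps N,(1-\eps)N]$, fails or returns a set $P^d$ of size $u+d$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is uniform, it fails with probability at most $N^{-10}$, and every $\cH\subseteq[N]^{(u+d)}$ of density $\alpha$ satisfies
\[
|\PP(P^d\in\cH)-\alpha|\le C|d|^{3/4}N^{-1/2}\alpha^{11/12}+N^{-10}.
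\]
\item If $d_1+\dots+d_R\ge0$, then $\sum_i|P_i^{d_i}\cap[\ell]|\ge\sum_i|P_i\cap[\ell]|$ for all $\ell$ and all $P_i$ for which it does not fail.
\item The difference $|P^d\cap[\ell]|-|P\cap[\ell]|$ is non-negative for $\ell\le N^{2/3}$ and at least $-C\sqrt N$ for all $\ell$. If $d$ is bounded and $P$ is uniform, then any given point is changed with probability $O(1/N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P^0=P$. For $d\ne0$ let $B=\lceil\sqrt{|d|}\rceil+1$ and $M=N/B$. Split $[N]$ into blocks $I_v=(\lfloor(v-1)M\rfloor,\lfloor vM\rfloor]$ of sizes $n_v$, for $v\in[B]$. Define integers $c_v$ by
\[
c_1+\dots+c_v=\lceil vd/B\rceil+RB\quad(1\le v<B),\qquad c_1+\dots+c_B=d.
\]
In each block add $c_v$ random elements to $P$, or delete $-c_v$ random elements if $c_v<0$. The procedure fails if this is impossible. As $|d|/B\le B-1$, we have $c_1>0>c_B$, $|c_v|=O(B)$, and $\sum_v|c_v-d/B|=O(B)$.

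Let $x=\ell/N$ and $\psi=|P^d\cap[\ell]|-|P\cap[\ell]|$. Then $\psi\ge0$ for $x\le1/B$ and $\psi\ge d$ for $x\ge1-1/B$. In between, $\psi\ge dx+(R-1)B$. In particular $\psi\ge dx-B$ always. This gives (c), since $B=O(N^{1/4})$ and since all points of a block are equally likely to be changed.

For (b) let $B$ be the largest number of blocks used for $d_1,\dots,d_R$. If $x\le1/B$, then all $\psi_i\ge0$. If $x\ge1-1/B$, then all $\psi_i\ge d_i$. Otherwise $\sum\psi_i\ge x\sum d_i+(R-1)B-(R-1)B\ge0$.

For (a) let $\theta=(u+d)/N$. For a $(u+d)$-set $G$ write $|G\cap I_v|=\theta n_v+y_v$, so that $\sum y_v=0$. Call $G$ typical if all $|y_v|\le\sqrt M\log N$. Since $B=o(\sqrt M)$, Hoeffding's bound shows that a uniform $G$ is typical with probability $1-N^{-\omega(1)}$. Likewise $P^d$ exists and is typical with probability $1-N^{-\omega(1)}$. Moreover,
\[
\PP(P^d=G)=\binom Nu^{-1}\prod_ve^{f_v(\theta n_v+y_v)},\qquad e^{f_v(g)}=\binom{n_v}{g-c_v}\Big/\binom{n_v}{g}.
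\]
The function $f_v(g)$ is $\operatorname{sign}(c_v)$ times a sum of $|c_v|$ terms $\log\frac{g+O(B)}{n_v-g+O(B)}$. So in the typical range
\[
f_v'(\theta n_v+y)=\frac{c_v}{\theta(1-\theta)M}+O\Big(\frac{B(|y|+B)}{M^2}\Big).
\]
Hence on typical sets $\PP(P^d=G)$ is proportional to $e^{X(G)}$, where $X=\sum_v(f_v(\theta n_v+y_v)-f_v(\theta n_v))$. Using $\sum y_v=0$ we obtain
\[
|X|\le\frac CM\sum_v|c_v-d/B|\,|y_v|+\frac{CB}{M^2}\sum_v|y_v|(|y_v|+B).
\]
Note that $B/\sqrt M=O(|d|^{3/4}N^{-1/2})=O(N^{-1/8})$. So $X=o(1)$ uniformly on typical sets. For uniform $G$ we have $\|y_v\|_{24}=O(\sqrt M)$, so $X$ restricted to typical sets has $L^{12}$-norm $O(B/\sqrt M)$. Therefore the density of $P^d$ with respect to the uniform measure differs from $1$ on typical sets by $O(B/\sqrt M)$ in $L^{12}$. H\"older's inequality gives (a).
\end{proof}

\subsection{The product measure}
For $\cD\subseteq\ccP([a])$ let $\varrho(\cD)=\sum_{D\in\cD}q^{|D|}p^{a-|D|}$, where $0<q<1/2$ and $p=1-q$. Let $R_0$ be the largest integer less than $1/q$. Then $R_0q\ge p$.

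\begin{lemma}\label{lem:product}
Let $R>1/q$, $M=\max\{Rp^t,R_0\}$, and $c>0$. There is a $C$, independent of $a$, with the following property. If $\cD_1,\dots,\cD_R$ are admissible ideals on $[a]$ with $\varrho(\cD_i)\ge c$ and $\sum\varrho(\cD_i)\ge M-\zeta$, where $\zeta\ge0$, then
\[
U:=\sum_i\varrho(\{D\in\cD_i\colon D\cap[t]\ne\varnothing\})\le C\zeta.
\]
\end{lemma}
\begin{proof}
We first show that any $R_0$ admissible ideals on $[a]$ satisfy
\begin{equation}\label{eq:few}
\sum_{i\le R_0}(1-\varrho(\cD_i))\ge R_0(1-p^t)p^{a-t},
\end{equation}
with strict inequality if $a>t\ge1$ and $R_0q>p^t$. We use induction on $a$ and allow $t=0$. The cases $t=0$ and $a=t$ are clear. Let $a>t\ge1$ and let $h$ ideals be active. If $h=0$, the left side is $R_0(1-p^a)$ and we are done.

Otherwise consider the following tuples on $[a-1]$. For each active $\cD_i$, give weight $q$ to the tuple formed by $\cD_i^1$ and the $\cD_j^0$ with $j\ne i$. It is admissible. Give weight $1-hq$ to $(\cD_j^0)_j$, which is admissible with $t-1$ in place of $t$. The left side of~\eqref{eq:few} equals the weighted sum of the corresponding expressions for these tuples plus $(R_0-h)qp^{a-1}$. By induction it is at least
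\[
hqR_0(1-p^t)p^{a-t-1}+(1-hq)R_0(1-p^{t-1})p^{a-t}+(R_0-h)qp^{a-1}.
\]
This exceeds the right side of~\eqref{eq:few} by $hqp^{a-t-1}(R_0q-p^t)\ge0$, as required.

Now run the following process on $\cD_1,\dots,\cD_R$. While the number $h$ of active ideals exceeds $R_0$, choose one of them uniformly at random, replace it by $\cD_i^1$, and replace all other ideals by $\cD_j^0$. This preserves admissibility. A set in $\cD_i^0\setminus\cD_i^1$ was counted with the factor $p$ and is kept with probability at least $1-1/h\ge p$. Hence $\sum\varrho(\cD_i)$ and $U$ are submartingales.

Let $[A]$ be the final ground set. By~\eqref{eq:few}, the final value of $\sum\varrho(\cD_i)$ is at most
\[
(R-R_0)p^A+R_0-R_0(1-p^t)p^{A-t}=p^{A-t}Rp^t+(1-p^{A-t})R_0\le M.
\]
For $A>t$ the final value is strictly less than $M$. This is clear if $Rp^t\ne R_0$, and otherwise $p^t=R_0/R<R_0q$, so~\eqref{eq:few} is strict. Choose $a_0$ with $p^{a_0}<c/2$. There are only finitely many tuples on ground sets of size at most $a_0$, so $\PP(t<A\le a_0)=O(\zeta)$.

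In a step with $h>1/q$, the expected increase of $\sum\varrho(\cD_i)$ is at least $(q-1/h)\sum_i\varrho(\cD_i^0\setminus\cD_i^1)$. The last sum bounds the total absolute change of the $\varrho(\cD_i)$ in that step. The total expected increase is at most $\zeta$, so the total absolute change in such steps has expectation $O(\zeta)$. When $h\le1/q<R$ holds for the first time, some ideal is inactive and has measure at most $p^A$. If $A>a_0$, its measure has changed by at least $c/2$. Thus $\PP(A>a_0)=O(\zeta)$.

Finally, $U$ ends at $0$ if $A=t$. So its initial value is at most $R\,\PP(A>t)=O(\zeta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails along a sequence with $k\to\infty$. So there are shifted families $\cF_1,\dots,\cF_r$ whose total size exceeds that of every Frankl tuple with $a\in[t,k]$. Put $m=n-k$. Let $\cG_i\subseteq[n]^{(m)}$ consist of the complements of the members of $\cF_i$, let $g_i$ be its density, and let $\cG_i^\downarrow$ be the ideal from Fact~\ref{fact:ideal}.

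By Theorems~\ref{thm:pairs} and~\ref{thm:triples} we have $r\ge3$, and we may assume that $m/n\to q\in[1/r,5/12]$. Define $p$ and $R_0$ as above, so that $2\le R_0<r$. Comparing with the Frankl tuples $(t;0,\dots,0)$ and $(k;s_1,\dots,s_{R_0},0,\dots,0)$, where the $s_i$ are nearly equal, gives
\begin{equation}\label{eq:lower}
\sum_ig_i\ge\max\{rp^t,R_0\}-o(1).
\end{equation}
Order the families so that $g_i$ has a positive limit for $i\le R$ and tends to $0$ for $i>R$. We call the latter families \emph{small}. By~\eqref{eq:lower}, $R\ge R_0$. Put
\[
\Gamma=\sum_{i\le R}(1-g_i),\qquad\xi=\sum_{i>R}g_i=o(1),\qquad\text{so that}\qquad\sum_ig_i=R-\Gamma+\xi.
\]
The intersection of a random $m$-set with a fixed $k$-set has size $j$ with probability
\[
W(j)=\binom kj\binom mj\Big/\binom nm.
\]
Its mean is $j_0=km/n$, and its standard deviation $\sigma$ has order $\sqrt k$.

\begin{claim}\label{cl:star}
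There is no $t$-set $Z$ such that all $r$ families $\cG_i$ differ by density $o(1)$ from $([n]\setminus Z)^{(m)}$.
\end{claim}
\begin{proof}
Suppose that there is. Let $X=[n]\setminus Z$ and let $\eps=o(1)$ be the sum of the densities of the families $X^{(m)}\setminus\cG_j$ in $X^{(m)}$. Fix $i$ and a non-empty $S\subseteq Z$. Choose nearly equal $u_j\le m$, for $j\ne i$, with sum $n-t+1-m$. Apply Lemma~\ref{lem:expand} on $X$ to $\{A\colon A\cup S\in\cG_i\}$ on level $m-|S|$ and to the $\cG_j^\downarrow$ on the levels $u_j$. It shows that the members $G$ of $\cG_i$ with $G\cap Z=S$ have density $O(\eps^{1+\gamma})$. Hence $\sum|\cG_i|\le r\binom{n-t}m$, a contradiction.
\end{proof}

We distinguish four cases.

\subsection*{Case 1: $Rq>1$}
We use a junta approximation like that of Frankl and Kupavskii~\cite{FKjunta}. Fix $\eta>0$ with $R(q-\eta)>1$, and a large integer $J$. Call an $m$-set $G$ regular if $|G\cap[\ell]|\ge(q-\eta)\ell-J$ for all $\ell\in[n]$. By Hoeffding's bound the other sets have density at most $\eps_J$, where $\eps_J\to0$ as $J\to\infty$.

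For regular $G_i\in\cG_i$, $i\le R$, the number $\ell$ from Lemma~\ref{lem:walk} is at most $a=\lceil RJ/(R(q-\eta)-1)\rceil$. So the ideals on $[a]$ generated by the sets $G\cap[a]$, for regular $G\in\cG_i$, are admissible. Their $\varrho$-measures are at least $g_i-\eps_J-o(1)$. By~\eqref{eq:lower} and Lemma~\ref{lem:product}, the members of $\cG_i$ meeting $[t]$ have density $O(\eps_J)+o(1)$. As $J$ is arbitrary, this density tends to $0$. Now~\eqref{eq:lower} forces $R=r$ and $g_i\to p^t$, contradicting Claim~\ref{cl:star}.

\subsection*{Case 2: $Rq\le1$ and $Rm>n-t$}
Here $Rq=1$, $R\ge3$, and $\Gamma\le1+o(1)$ by~\eqref{eq:lower}. Choose nearly equal $u_1,\dots,u_R\le m$ with sum $n-t+1$. For the ideals $\cG_i^\downarrow$ we have $\beta_i(u_i)\le1-g_i$. By~\eqref{eq:cover} and Corollary~\ref{cor:tight}, $t=1$ and there is a point $z$ such that the $u_i$-sets in $\cG_i^\downarrow$ containing $z$ have density $o(1)$. The same then holds on level $m$. Again~\eqref{eq:lower} forces $R=r$ and $g_i\to p$, contradicting Claim~\ref{cl:star}.

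\subsection*{Case 3: $(R+1)m\le n-t$}
Here $r\ge R+2$. Let $e=n-t+1-(R+1)m\ge1$. Then $e=O(\sqrt n)$, since otherwise a Frankl tuple with $a=k$ and $R+1$ nearly equal non-zero $s_j$ has total density at least $R+1-o(1)$. The Frankl tuple $(k;m,\dots,m,e-1,0,\dots,0)$ with $R$ entries $m$ shows that $\Gamma\le\xi$.

Fix $i>R$ and let $\gamma_j$ be the density of $\cG_i^\downarrow$ in $[k]^{(j)}$. The $(m+e)$-sets $G$ with $G\cap[k]\in\cG_i^\downarrow$ have density $\sum_jW'(j)\gamma_j$, where $W'(j)=\binom kj\binom m{j-e}/\binom n{m+e}$. Another small family contains the complement $[k+1,n]$. So Lemma~\ref{lem:expand} applies to these sets together with $\cG_1,\dots,\cG_R$, and $\sum_jW'(j)\gamma_j\le C\Gamma^{1+\gamma}$.

Fix $\eps>0$ so small that at most $2^{m/2}$ of the $m$-sets meet $[k]$ in fewer than $\eps n$ points. For $\eps n\le j\le m$ we have
\[
\frac{W(j)}{W'(j)}\le\Big(\frac{m-j+e}{j-e}\cdot\frac km\Big)^e\le C\exp\big(C|j-j_0|/\sqrt n\big).
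\]
Every moment of the right side under $W$ is bounded. So H\"older's inequality gives $\sum_{j\ge\eps n}W(j)\gamma_j=O(\Gamma^{1+\gamma/2})$. Hence
\[
\Gamma\le\xi\le o(\Gamma)+r2^{m/2}\Big/\binom nm,\qquad\text{and so}\qquad\Gamma<\binom{Rm}m\Big/\binom nm.
\]
Suppose that some sets $G_i\in\cG_i$, $i>R$, have a union of size greater than $n-t-Rm$. Extend this union to more than $n-t$ points by a set $Y$ of size $Rm$. A random partition of $Y$ into $m$-sets shows that $\Gamma\ge\binom{Rm}m/\binom nm$, which is false.

So the small families are $(r-R)$-cross $t'$-intersecting with $t'=t+Rm$, and $n\ge2k-t'+1$. By Theorem~\ref{thm:pairs}, the total size is at most that of a Frankl tuple $(a;m,\dots,m,a-t',0,\dots,0)$ with $a\le k$, a contradiction.

\subsection*{Case 4: $Rm\le n-t<(R+1)m$}
Here $R<r$. Write $k-t=Rs+b$ with $0\le b<R$, and note that $s<m$. Put
\[
\Lambda=W(s+1)>0,\qquad\Gamma^*=R\sum_{j>s}W(j)-b\Lambda.
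\]
The \emph{balanced} Frankl tuple has $a=k$, $b$ entries $s+1$, $R-b$ entries $s$, and all other entries $0$. Its first $R$ families have total density $R-\Gamma^*$. Comparing with it, and applying Lemma~\ref{lem:expand} to a small family together with $\cG_1^\downarrow,\dots,\cG_R^\downarrow$, we get
\begin{equation}\label{eq:xi}
\Gamma\le\Gamma^*+\xi\qquad\text{and}\qquad\xi\le C\Gamma^{1+\gamma}.
\end{equation}

Fix any member $F$ of a small family $\cF_i$. For $i\le R$ let $\cD_i=\cG_i^\downarrow\cap\ccP(F)$. These are admissible ideals on $F$, which we order increasingly. From now on $i$ ranges over $[R]$, and $\alpha_i,\beta_i$ refer to $\cD_i$. We have
\begin{equation}\label{eq:Delta}
\Gamma=\Delta+\sum_i\sum_jW(j)\beta_i(j),
\end{equation}
where $\Delta\ge0$ is the total density of the $m$-sets $G\notin\cG_i$ with $G\cap F\in\cD_i$.

Choose $u_i\in\{s,s+1\}$ with sum $k-t+1$, and random disjoint $P_i\subseteq F$ of these sizes. Apply Lemma~\ref{lem:coupling} with independent randomness to obtain sets $P_i^{j-u_i}$. Call the level $j$ \emph{good for $i$} if this set exists and lies in $\cD_i$. The $P_i$ cover all but $t-1$ points of $F$. So Lemmas~\ref{lem:coupling}(b) and~\ref{lem:walk} show that
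\begin{equation}\label{eq:good}
\text{if $j_i$ is good for $i$ for every $i$, then }j_1+\dots+j_R\le k-t.
\end{equation}
Let $x=\lim(s-j_0)/\sigma$. Since $Rm<n$, we have $x\in[0,\infty]$.

\begin{claim}\label{cl:coarse}
If $x<\infty$, then $x>0$ and $\beta_i(\lfloor s-\eps\sqrt k\rfloor)\to0$ for every $\eps>0$.
\end{claim}
\begin{proof}
Here $Rq=1$ and $R\ge3$. Let $\Psi$ be the upper tail of the standard normal distribution. By~\eqref{eq:lower} and~\eqref{eq:xi}, $\Gamma\le\min\{1,R\Psi(x)\}+o(1)$.

Let $L\to\infty$ so slowly that the error in Lemma~\ref{lem:coupling}(a) is $o(1)$ for all levels $j$ with $|j-s|\le L\sqrt k$. Let $h_i$ be the largest such level that is good for $i$, or $-\infty$ if there is none. For these levels $\beta_i(j)\ge\PP(h_i<j)-o(1)$. We may assume that the vector of the $y_i=(h_i-j_0)/\sigma$ converges in distribution to $Y\in[-\infty,\infty]^R$. Then
\begin{equation}\label{eq:gauss}
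1-g_i\ge\sum_jW(j)\beta_i(j)\ge\EE\Psi(Y_i)-o(1).
\end{equation}
By~\eqref{eq:good}, $Y$ lies in the compact set of vectors which have an entry $-\infty$ or have sum at most $Rx$. Let us minimise $\sum\Psi(y_i)$ on this set. An entry $-\infty$ gives a value of at least $1$, with equality only if all other entries are $+\infty$. A finite minimiser has sum $Rx$ and, by Lagrange multipliers, equal $|y_i|$. Two opposite entries would give a value greater than $1$, as $R\ge3$. So the only possible finite minimiser is $(x,\dots,x)$, and the minimum is $\min\{1,R\Psi(x)\}$. It follows that $Y$ is almost surely a minimiser and that~\eqref{eq:gauss} is asymptotically tight.

The events $\{|y_1-x|<1\}$ and $\{|y_2-x|<1\}$ therefore coincide w.h.p. By~\eqref{eq:lambda} their correlation is at most $1/2+o(1)$. So their probability tends to $0$ or to $1$.

Suppose that it tends to $0$. Put $\pi_i=\PP(Y_i=-\infty)$, so that $\sum\pi_i=1$. For each fixed $L'$ we have $\beta_i(j)\ge\pi_i-o(1)$ for $j\ge s-L'\sqrt k$. Since~\eqref{eq:gauss} is tight and $\beta_i$ is monotone, $\beta_i(u_i)\to\pi_i$ and $1-g_i\to\pi_i$. In particular $\pi_i<1$, and Corollary~\ref{cor:tight} gives $t=1$. But then $\sum_{i\le r}g_i\to R-1=Rp<rp$, contradicting~\eqref{eq:lower}.

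So $Y=(x,\dots,x)$ and $R\Psi(x)\le1$, whence $x>0$. The levels above $s$ contribute $\Psi(x)-o(1)$ to the middle term of~\eqref{eq:gauss}. Hence the lower levels contribute $o(1)$, and the claim follows by monotonicity.
\end{proof}

We now need finer estimates. A calculation gives
\[
1-\frac{W(j+1)}{W(j)}=\frac{n(j-j_0)+2j+1}{(j+1)^2}\qquad(0\le j\le m),
\]
and the ratio $W(j+1)/W(j)$ is decreasing. So $\delta=1-W(s+1)/W(s)$ has order $(s-j_0)/k$, and $ck^{-1/2}\le\delta\le1$. Put $K=\lceil3R/\delta\rceil$ if $x=\infty$, and $K=\lfloor(s-j_0)/(2R^2)\rfloor$ otherwise. In both cases $K$ has order $1/\delta$, $K\ge R$, and $R^2K\le(s-j_0)/2$. Therefore
\begin{equation}\label{eq:W}
\begin{aligned}
W(s+1-d)&\ge(1+\delta d/2)\Lambda&&(0\le d\le R^2K),\\
W(s+1+d)&\le(1-\delta)^d\Lambda&&(d\ge0).
\end{aligned}
\end{equation}
In particular $\sum_{j>s}W(j)\le\Lambda/\delta$.

Let $I=[s-R^2K+1,s+RK]$. For $j\in I$ put $d_j=|j-s-1|$, and let $\tau_i(j)$ be $\beta_i(j)$ if $j\le s$ and $\alpha_i(j)$ if $j>s$. Define
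\[
Q=\sum_i\sum_{j\in I}d_j\tau_i(j),\qquad S=b+\sum_i\Big(\sum_{j\in I,\,j\le s}\beta_i(j)-\sum_{j\in I,\,j>s}\alpha_i(j)\Big).
\]

\begin{claim}\label{cl:fine}
We have $\xi\ge\Gamma-\Gamma^*\ge\Delta+\frac14(W(s)-\Lambda)\sum_i\beta_i(s)+\Lambda S+c\Lambda\delta Q$.
\end{claim}
\begin{proof}
By~\eqref{eq:Delta} and~\eqref{eq:W},
\[
\Gamma-\Gamma^*\ge\Delta+\Lambda S+\sum_i\sum_{j\in I}|W(j)-\Lambda|\tau_i(j)-\frac\Lambda\delta\sum_i\alpha_i(s+RK).
\]
Let $\eps=\sum_i\beta_i(s-K)$. The terms with $j\le s$ in the double sum add up to at least $\Lambda\delta K^2\eps/4$. Since $(s+RK)+(R-1)(s-K)>k-t$, inequality~\eqref{eq:cover} gives $\alpha_i(s+RK)\le\eps$. If $x<\infty$, then $\eps\to0$ by Claim~\ref{cl:coarse}, and Lemma~\ref{lem:expand} with monotonicity even gives $\alpha_i(s+RK)=o(\eps)$. In both cases the subtracted term is at most half of the terms with $j\le s$. Finally, $|W(j)-\Lambda|\ge c\Lambda\delta d_j$ on $I$ by~\eqref{eq:W}.
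\end{proof}

Now define
\[
h_i=s-R^2K+|\{j\in I\colon j\text{ is good for }i\}|,\qquad H=k-t-\sum_ih_i.
\]
If each $i$ has a good level in $I$, then its largest one is at least $h_i$, so $H\ge0$ by~\eqref{eq:good}. Otherwise $\sum h_i\le s-R^2K+(R-1)(s+RK)<Rs$, so $H>0$. Thus $H\ge0$ always. If $H=0$, then the levels in $I$ that are good for $i$ are exactly those up to $h_i$.

With $\eps_{i,j}=\PP(j\text{ is good for }i)-\alpha_i(j)$ we have
\begin{equation}\label{eq:S}
S=\EE H+\sum_i\sum_{j\in I}\eps_{i,j}.
\end{equation}
Lemma~\ref{lem:coupling}(a) gives $|\eps_{i,j}|\le Ck^{-1/2}(1+d_j)^{3/4}\tau_i(j)^{11/12}+2k^{-10}$. Distinguish whether $(1+d_j)^3\tau_i(j)$ exceeds a large constant. This shows that for every $\eta>0$
\begin{equation}\label{eq:err}
|\eps_{i,j}|\le k^{-1/2}\big(\eta d_j\tau_i(j)+C_\eta(1+d_j)^{-2}\big).
\end{equation}
As $\delta\ge ck^{-1/2}$, Claim~\ref{cl:fine} and a small fixed $\eta$ yield
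\begin{equation}\label{eq:master}
\xi+C\Lambda k^{-1/2}\ge\Delta+\tfrac14(W(s)-\Lambda)\sum_i\beta_i(s)+\Lambda\EE H+c\Lambda\delta Q.
\end{equation}

\begin{claim}\label{cl:small}
We have $\xi=o(\Lambda/k)$.
\end{claim}
\begin{proof}
If $x=\infty$, then $\Gamma^*\to0$, and~\eqref{eq:xi} gives $\xi\le C(\Gamma^*)^{1+\gamma}$, where $\Gamma^*\le R\Lambda/\delta$. This proves the claim if also $\Lambda\le e^{-\sqrt k}$. If $x<\infty$, then $\Lambda\ge c\delta$. So we may assume that $\Lambda>e^{-\sqrt k}$. Then $s-j_0=o(k)$ by Hoeffding's bound, so $Rq=1$ and $\delta\to0$.

Take $F=[k]$. We have $\beta_i(s-K)\to0$. For $x<\infty$ this is Claim~\ref{cl:coarse}. For $x=\infty$ we have $\xi=o(\Lambda/\delta)$, so $Q=o(K^2)$ by~\eqref{eq:master}, while $Q\ge K^2\beta_i(s-K)/2$. Hence with positive probability the level $s-K$ is good for all $i$. By Lemma~\ref{lem:coupling}(c) there are $G_i\in\cG_i$ for which $\sum_i|G_i\cap[\ell]|$ is at least $\ell-t+1$ for $\ell\le k^{2/3}$ and at least $\min\{\ell,k\}-O(\sqrt k)$ for all $\ell$. Trivially it is also at least $Rm-R(n-\ell)$.

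Fix a small $\eta>0$, and let $A$ be an $m$-set with $|A\cap[\ell]|\ge(q-\eta)\ell$ for all $\ell\in(k^{2/3},n]$. Then $|A\cap[\ell]|+\sum_i|G_i\cap[\ell]|>\ell-t$ for all $\ell\in[n]$. This is clear for $\ell\le k$. For $\ell=n-y>k$ the left side minus $\ell$ is at least
\[
\max\{py,\ qn-(R-p)y\}-\eta n-o(n)>0 .
\]
By Lemma~\ref{lem:walk}, $A$ lies in no $\cG_{i'}$ with $i'>R$. Hoeffding's bound now gives $\xi\le\exp(-ck^{2/3})=o(\Lambda/k)$.
\end{proof}

By~\eqref{eq:master} and Claim~\ref{cl:small}, for every choice of $F$ we have
\begin{equation}\label{eq:after}
\delta Q=O(k^{-1/2}),\qquad\EE H\to0,\qquad\Delta+(W(s)-\Lambda)\sum_i\beta_i(s)=o(\Lambda).
\end{equation}

\begin{claim}\label{cl:structure}
We have $Q\to0$. If $R\ge3$, then each $\cD_i$ differs on every level by density $o(1)$ from $\cJ_i\subseteq\ccP(F)$, where one of the following holds for all $i$ and some $z\in F$:
\begin{enumerate}[label=(\roman*)]
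\item $\cJ_i=F^{(\le s_i)}$, where $b$ of the $s_i$ equal $s+1$ and the others equal $s$;
\item $b=1$ and $\cJ_i=\{D\colon|D\setminus\{z\}|\le s\}$;
\item $b=R-1$, $t=1$, and $\cJ_i=F^{(\le s)}\cup(F\setminus\{z\})^{(s+1)}$.
\end{enumerate}
\end{claim}
\begin{proof}
If $R=2$, then $\delta\ge c$ because $q\le5/12$, and~\eqref{eq:after} suffices. Let $R\ge3$. By~\eqref{eq:after}, $Q=O(1)$ and w.h.p.\ $H=0$. A set of $N$ distinct positive integers has sum at least $N^2/2$. Applying this to the $d_j$ of the levels $j\le s$ that are not good, and of the good levels $j>s+1$, gives
\[
\EE(h_i-s)^2\le C+C\sum_{j\in I}d_j(\tau_i(j)+|\eps_{i,j}|)=O(1).
\]
By Lemma~\ref{lem:rigid}, w.h.p.\ $h_i=b_i+\sum_{y\in P_i}c_y$, with boundedly many $c_y\ne0$.

Let $j\in I$ with $d_j$ bounded, and let $\cH$ consist of the $j$-sets $D$ with $j\le b_i+\sum_{y\in D}c_y$. By Lemma~\ref{lem:coupling}(c), w.h.p.\ $P_i^{j-u_i}$ lies in $\cD_i$ exactly when it lies in $\cH$. So by Lemma~\ref{lem:coupling}(a) the families $\cD_i$ and $\cH$ differ on level $j$ by density $o(1)$. By (c) again, $\PP(P_i^{j-u_i}\in\cH)$ is within $O(1/k)$ of the density of $\cH$. Applying (a) to the two set differences of $\cD_i$ and $\cH$ on level $j$ now gives $\eps_{i,j}=o(k^{-1/2})$.

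Together with~\eqref{eq:err}, where $\eta$ is arbitrary, this shows that $\sum_{i,j}|\eps_{i,j}|=o(k^{-1/2})$. Claims~\ref{cl:fine} and~\ref{cl:small} and~\eqref{eq:S} then give $Q\to0$.

Thus $\beta_i(s)\to0$, $\alpha_i(s+2)\to0$, and w.h.p.\ $h_i-s\in\{0,1\}$ with $\sum(h_i-s)=b$. The three alternatives of Lemma~\ref{lem:rigid} give (i)--(iii). In the last one $R(s+1)=k-t+1$, and $t=1$ follows as in Corollary~\ref{cor:tight}.
\end{proof}

\begin{claim}\label{cl:local}
If $R\ge3$, then $\sum_i\sum_jW(j)\beta_i(j)$ is at least the corresponding sum for the families $\cJ_i$.
\end{claim}
\begin{proof}
In case (i) choose $z\in F$ arbitrarily. Let $X=F\setminus\{z\}$. For $Z\subseteq\{z\}$ and $A\subseteq X$, the set $Z\cup A$ lies in $\cJ_i$ exactly when $|A|\le w_i(Z)$, for some integer $w_i(Z)$. In all three cases $|Z|+w_i(Z)\in\{s,s+1\}$, and $\sum_iw_i(Z_i)=|X|-t$ whenever exactly one $Z_i$ equals $\{z\}$.

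Let $\phi(d)$ be the sum, over $i$ and $Z$, of the proportion of $A\in X^{(w_i(Z)-d)}$ with $Z\cup A\notin\cD_i$. Let $\psi(d)$ be the sum of the proportions of $A\in X^{(w_i(Z)+1+d)}$ with $Z\cup A\in\cD_i$. Both are non-increasing for $d\ge0$, and $\phi(0)\to0$. Lemma~\ref{lem:expand} on $X$ gives $\psi((R-1)d)\le C\phi(d)^{1+\gamma}$ for $0\le d\le K$.

By~\eqref{eq:W}, the sets in $\cJ_i\setminus\cD_i$ increase the sum in the claim by at least $c\Lambda\sum_{d\le K}\phi(d)$. The sets in $\cD_i\setminus\cJ_i$ decrease it by at most
\[
\Lambda\sum_{d\ge0}(1-\delta)^d\psi(d)\le\Lambda R\sum_{d\le K}\psi((R-1)d)+\frac\Lambda\delta\psi((R-1)K).
\]
Since $1/\delta=O(K)$, this is $o\big(\Lambda\sum_{d\le K}\phi(d)\big)$.
\end{proof}

The sum for the $\cJ_i$ equals $\Gamma^*$ in cases (i) and (iii). In case (ii) it is $R$ minus the total density of the first $R$ families of the Frankl tuple
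\begin{equation}\label{eq:kminus}
(k-1;s,\dots,s,0,\dots,0)\qquad\text{with $R$ entries $s$.}
\end{equation}

It remains to determine the small families. From now on let $F=[k]$. If every small family is $\{[k]\}$, then the total size is at most that of a Frankl tuple. This follows from Lemma~\ref{lem:two} if $R=2$ and from Claim~\ref{cl:local} if $R\ge3$. So, by shiftedness, some small family contains $[k+1]\setminus\{k\}$.

\begin{claim}\label{cl:second}
If $y\in[k]$ and a small family contains $F'=[k+1]\setminus\{y\}$, then each $\cD_i$ contains all but a proportion $o(1)$ of the $(s+1)$-subsets of $[k]$ containing $y$.
\end{claim}
\begin{proof}
Apply~\eqref{eq:after} and $Q\to0$ to $F'$. They show that the $m$-sets $G\notin\cG_i$ with $|G\cap F'|=s$ have density $o(\Lambda)$. Let $D\in[k]^{(s+1)}\setminus\cD_i$ contain $y$. Every $G$ with $G\cap[k+1]=D$ is such a set. These sets form a proportion $(s+1)/m\ge c$ of all $G$ with $G\cap[k]=D$. Since $W(s+1)=\Lambda$, the claim follows.
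\end{proof}

Let $R\ge3$. Claim~\ref{cl:second} with $y=k$ is compatible only with case (ii) and $z=k$. It then shows that no small family contains $[k+1]\setminus\{k-1\}$. By shiftedness all small families lie in $\cB(n,k-1)$. By Claim~\ref{cl:local}, the total size is at most that of~\eqref{eq:kminus}, a contradiction.

Finally let $R=2$, and write $\alpha_i=\alpha_i(s+1)$. Claim~\ref{cl:second} gives $\alpha_i\ge1/2-o(1)$. If $b=0$, then~\eqref{eq:cover} gives $\alpha_1\le\beta_2(s)=o(1)$. So $b=1$ and $2(s+1)=k-t+1$. Hence $\alpha_1+\alpha_2\le1$ and $\alpha_i\to1/2$. If a small family contained $[k+1]\setminus\{k-1\}$, we would get $\alpha_i\ge3/4-o(1)$. So again all small families lie in $\cB(n,k-1)$. By~\eqref{eq:cover} we have $\alpha_i(s+1+d)\le\beta_{3-i}(s+1-d)$, so Claim~\ref{cl:fine} gives
\[
\xi\ge\Gamma-\Gamma^*\ge\Lambda S\ge\Lambda(1-\alpha_1-\alpha_2)\ge0.
\]
If $t=1$, then $k=2(s+1)$, and the first two families of~\eqref{eq:kminus} have total density exactly $2-\Gamma^*$. So the total size is at most that of~\eqref{eq:kminus}, a contradiction.

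If $t\ge2$, we use that no $(s+1)$-set in $\cD_1$ is disjoint from an $(s+1)$-set in $\cD_2$. By~\eqref{eq:lambda}, this implies $\alpha_1\alpha_2\le\lambda^2(1-\alpha_1)(1-\alpha_2)$ with $\lambda=(s+1)/(k-s-1)\le1-c/k$. Thus
\[
1-\alpha_1-\alpha_2\ge(1-\lambda^2)(1-\alpha_1)(1-\alpha_2)\ge c/k.
\]
So $\xi\ge c\Lambda/k$, contradicting Claim~\ref{cl:small}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

We expect Theorem~\ref{thm:main} to hold for every $k\ge t$, but we have not proved this. Our results leave open the cases with $r\ge3$, $k<k_0(r,t)$, and $n<(12k-5t+5)/7$, and the proof gives no explicit value of $k_0$.

Lemma~\ref{lem:update} cannot close this gap by itself. If $m_i=m$, $a-t=m$, and $N=2m$, then $z_i$ has expectation at most about $m/4$, so three active families are not enough although $3m=n-t+1$.

For different uniformities, Theorem~\ref{thm:pairs} leaves open the range $n\le k_1+k_2-t$ when $r\ge3$. It would be interesting to know which constructions are optimal there.

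\end{document}
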